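\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\lstar}{\lambda^*}
\newcommand{\lone}{\lambda_{\min}}
\newcommand{\ltwo}{\lambda_{\max}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Flat free boundaries for the $p(x)$-Laplacian]
{A direct proof of the regularity of flat free boundaries for the
inhomogeneous $p(x)$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Free boundary problem, variable exponent, improvement of flatness.
\\ \indent 2020 {\it Mathematics Subject Classification.} 35R35, 35B65, 35J70}

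\begin{abstract}
We give a short proof of a theorem of Lederman and Wolanski: the free boundary
of a weak solution of the inhomogeneous one phase problem for the
$p(x)$-Laplacian is $C^{1,\alpha}$ wherever it is flat from the zero side.
Flatness is improved by direct comparison with a harmonic function, with no
compactness argument and no Harnack inequality at the free boundary. The proof
needs only a Lipschitz exponent and a bounded right hand side, and it gives the
quantitative form of the theorem with no density condition on the zero set.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper concerns nonnegative solutions of the one phase problem
\begin{equation}\label{fbp}
\tag{$P(f,p,\lambda^*)$}
\begin{cases}
\Delta_{p(x)}u:=\dv\big(|\nabla u|^{p(x)-2}\nabla u\big)=f
   &\text{in }\{u>0\},\\
u=0,\quad |\nabla u|=\lstar(x)&\text{on }\partial\{u>0\},
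\end{cases}
\end{equation}
which arises, among other places, as a singular limit in combustion theory
\cite{LW1}.

Lederman and Wolanski \cite[Theorems 4.1--4.3]{LW} proved that if a weak
solution vanishes on almost all of one half of a small ball centered on the free
boundary, in the sense of \eqref{one-sided} below, then the free boundary is a
$C^{1,\alpha}$ graph in a concentric ball. See \cite{DR} for a recent
application. We give a simpler proof. Our Theorem \ref{main} contains their three
theorems, including the estimate for the normal and the dependence of the
constants. It does not need their hypotheses $p\in W^{2,q}$ and $f\in W^{1,q}$.
Regularity near the reduced free boundary follows (Theorem \ref{reduced}).

\medskip

Two methods have been used for this problem. The first is that of Alt and
Caffarelli \cite{AC}, extended to quasilinear equations in \cite{ACF}, to the
$p$-Laplacian in \cite{DP} and to \ref{fbp} in \cite{LW}. It uses the measure
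theory of the free boundary, lower bounds for $|\nabla u|$ and a nonhomogeneous
blow up, and it improves the flatness and the gradient bound together. The second
and shorter one is that of De Silva \cite{D}, inspired by \cite{S}. It was applied
to the $p$-Laplacian in \cite{LR} and to the $p(x)$-Laplacian by Ferrari and
Lederman \cite{FL1,FL2}; see the survey \cite{FJL}. There one proves a Harnack
inequality up to the free boundary, iterates it to gain compactness, and
identifies the limit as a viscosity solution of a Neumann problem. The theorem of
\cite{FL1} is about viscosity solutions, with $p\in C^1$ and $f$ continuous. It
assumes that $u$ is trapped between two half plane solutions, which in the setting
of \cite{LW} must first be proved.

\medskip

We take from \cite{D,FL1} the notion of two-sided flatness, the comparison with
perturbed half plane solutions and the linearized operator. The Harnack inequality
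at the free boundary, the compactness argument and the limit problem turn out to
be unnecessary. If $u$ is $\sigma$-close to $\lambda x_N^+$, interior estimates
control $w=(u/\lambda-x_N)/\sigma$ above a thin strip $\{|x_N|<\delta\}$. We
solve the linearized equation in an ellipsoid, with a smoothed even reflection of
$w$ as datum. In the strip we know only that $w$ is bounded. But the strip meets
the boundary of the ellipsoid in a set of harmonic measure $O(\delta)$, so it
costs only $O(\delta)$ in the comparison (Proposition \ref{improve}).

A second simplification concerns the bound $|\nabla u|\le\lstar(x_0)+Cr^\gamma$ in
$B_r(x_0)$. In \cite{LW} it comes from the weak Harnack inequality and a
differential inequality for $|\nabla u|$, provided $\{u=0\}$ has positive density
at $x_0$. We use a directional derivative $\partial_eu$ instead, as is usual in
the interior theory of degenerate equations \cite{E}. Since $u\ge0$ and
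$u(x_0)=0$, the set $\{\partial_eu\le\lstar(x_0)\}$ always has positive density
at $x_0$, and no hypothesis is needed (Proposition \ref{gradient}).

We have not found these two arguments in the literature. The other steps adapt
known ones. The linearization in Lemma \ref{linear} is a standard device for the
$p$-Laplacian, used for instance in \cite{LN}. Proposition \ref{two-sided}
follows the plan of \cite[Section 7]{AC}, with a quadratic polynomial as the only
barrier. The final iteration is classical.

\medskip

Section 2 recalls the definition of weak solution and proves the gradient bound.
Section 3 treats flat free boundary points. Section 4 contains the regularity
theorems.

\subsection{Assumptions}
Let $\Omega\subset\R^N$ be a domain. We always assume that
$p\in W^{1,\infty}(\Omega)$, $f\in L^\infty(\Omega)$ and, for some
$0<\alpha^*\le1$,
\begin{gather*}
1<p_{\min}\le p\le p_{\max}<\infty,\\
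0<\lone\le\lstar\le\ltwo<\infty,\qquad [\lstar]_{C^{\alpha^*}(\Omega)}\le C^*.
\end{gather*}
A constant is \emph{universal} if it depends only on $N$, $p_{\min}$, $p_{\max}$,
$\lone$, $\ltwo$ and $\alpha^*$.

\subsection{Preliminaries on elliptic equations}
Put $a(x,\xi)=|\xi|^{p(x)-2}\xi$. For $\xi\ne0$ the matrix $D_\xi a(x,\xi)$ is
symmetric, with eigenvalues $|\xi|^{p(x)-2}$ and $(p(x)-1)|\xi|^{p(x)-2}$. In
particular, $a$ is monotone in $\xi$. Equations in divergence form are understood
weakly. We quote one nonlinear result, \cite[Theorem 1.1]{Fan}.

\begin{itemize}
\item[(F)] A bounded solution of $\Delta_{p(x)}u=f$ in $B_1$ is of class $C^1$,
and $|\nabla u(0)|$ is bounded in terms of $N$, $p_{\min}$, $p_{\max}$ and upper
bounds for $|\nabla p|$, $|f|$ and $|u|$.
\end{itemize}

We also use the following linear facts
\cite[Theorems 8.3, 8.16--8.18 and 8.24]{GT}. Here $A(x)$ is measurable and
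symmetric, with eigenvalues in $[\Lambda^{-1},\Lambda]$, and $C,\mu>0$ depend
only on $N$ and $\Lambda$.

\begin{itemize}
\item[(L1)] If $\dv(A\nabla v)=g$ in $B_{4r}$, then
$r^\mu[v]_{C^\mu(B_r)}\le C(\|v\|_\infty+r^2\|g\|_\infty)$. If also $v\ge0$, then
$\sup_{B_r}v\le C(\inf_{B_r}v+r^2\|g\|_\infty)$.
\item[(L2)] If $v\ge0$ and $\dv(A\nabla v)\le0$ in $B_{4r}$, then
$r^{-N}\int_{B_{2r}}v\le C\inf_{B_r}v$.
\item[(L3)] For a bounded vector field $F$, the equation $\dv(A\nabla\psi+F)=0$
has a solution $\psi\in W_0^{1,2}(B_r)\cap C(B_r)$, and
$|\psi|\le Cr\|F\|_\infty$.
\end{itemize}

Beyond these we need only difference quotients and classical facts about harmonic
functions in a ball: the Poisson formula, and the bound for the $C^2$ norm up to
the boundary by the $C^3$ norm of the datum \cite[Theorems 6.6 and 6.14]{GT}.
No result on free boundaries is used.

\subsection{Notation}
We write $x=(x',x_N)$ and $t^+=\max\{t,0\}$. The open ball of radius $r$ about $y$
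is $B_r(y)$, and $B_r=B_r(0)$. The free boundary is
$\Gamma=\Omega\cap\partial\{u>0\}$. The reduced free boundary
$\partial_{\rm red}\{u>0\}$ is the set of $x_0\in\Gamma$ for which there is a unit
vector $\nu(x_0)$ such that the symmetric difference of $\{u>0\}$ and
$\{\langle x-x_0,\nu(x_0)\rangle<0\}$ has density zero at $x_0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weak solutions and their gradient near the free boundary}

We work with the class introduced in \cite[Definition 2.2]{LW}.

\begin{defi}\label{weak}
A function $u$ is a \emph{weak solution} of \ref{fbp} in $\Omega$ when the
following hold.
\begin{enumerate}
\item $0\le u\in C(\Omega)\cap W^{1,p(\cdot)}(\Omega)$, and $\Delta_{p(x)}u=f$ in
$\{u>0\}$.
\item Each $D\subset\subset\Omega$ has positive constants $c_{\min}(D)$,
$C_{\max}(D)$, $r_0(D)$ such that
$c_{\min}r\le\sup_{B_r(z)}u\le C_{\max}r$ whenever $z\in\Gamma$,
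$B_r(z)\subset D$ and $r\le r_0$.
\item At $\mathcal H^{N-1}$-almost every $z\in\partial_{\rm red}\{u>0\}$,
\[
u(x)=\lstar(z)\langle z-x,\nu(z)\rangle^++o(|x-z|).
\]
\item At every $z\in\Gamma$,
\begin{equation}\label{upper}
\limsup_{x\to z,\ u(x)>0}|\nabla u(x)|\le\lstar(z),
\end{equation}
and, for every ball $B\subset\{u=0\}$ with $z\in\partial B$,
\begin{equation}\label{lower}
\limsup_{x\to z,\ u(x)>0}\frac{u(x)}{\dist(x,B)}\ge\lstar(z).
\end{equation}
\end{enumerate}
\end{defi}

We never use (3), and we use $c_{\min}$ only in Theorem \ref{reduced}.

By (F), $u$ is $C^1$ in $\{u>0\}$. We set $\nabla u=0$ on $\{u=0\}$. If
$|\nabla u|\le L$ in a ball, then $u$, being continuous, is $L$-Lipschitz there,
and its increment along any segment in the ball is the line integral of
$\nabla u$.

The next result is a quantitative form of \eqref{upper}.

\begin{prop}\label{gradient}
Let $u$ be a weak solution in $\Omega$, $x_0\in\Gamma$, $R\le1$ and
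$B_{4R}(x_0)\subset\Omega$. There are $R_1\in(0,R)$, $\gamma\in(0,\alpha^*)$ and
$C_1$ such that
\[
|\nabla u|\le\lstar(x_0)+C_1r^\gamma\quad\text{in }B_r(x_0),\qquad 0<r\le R_1.
\]
They depend only on universal constants and on
\begin{equation}\label{data}
R,\quad C^*,\quad \|\nabla p\|_{L^\infty(D)},\quad \|f\|_{L^\infty(D)},\quad
C_{\max}(D),\quad r_0(D),
\end{equation}
where $D=B_{3R}(x_0)$.
\end{prop}

\begin{proof}
Take $x_0=0$, $\lambda=\lstar(0)$ and $R_1=\frac12\min\{R,r_0\}$. In this proof
constants may depend on \eqref{data}.

\smallskip
(i) \emph{Lipschitz bound.} Let $x\in B_{R_1}$ with $u(x)>0$, let $z\in\Gamma$ be
nearest to $x$, and put $d=|x-z|<R_1$. As $B_d(x)\subset B_{2d}(z)\subset B_{3R}$,
we have $0<u\le2C_{\max}d$ in $B_d(x)$. Applying (F) to $u(x+d\,\cdot)/d$ we find
$|\nabla u|\le L$ in $B_{R_1}$. We may assume $L\ge\ltwo$.

Now fix a unit vector $e$ and $r\le R_1/4$, and let $v=\langle\nabla u,e\rangle$.

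\smallskip
(ii) \emph{The set $\{v\le\lambda\}$ is large.} If $y\perp e$ and
$|y|<\lambda r/(2L)$, then
\[
\int_0^r v(y-te)\,dt=u(y)-u(y-re)\le u(y)\le\frac{\lambda r}2 .
\]
Let $s$ be the measure of $\{t\in(0,r):v(y-te)\le\lambda\}$. The integral is at
least $\lambda(r-s)-Ls$, so $s\ge\lambda r/(4L)$. By Fubini's theorem,
\begin{equation}\label{density}
|B_{2r}\cap\{v\le\lambda\}|\ge cr^N .
\end{equation}

\smallskip
(iii) \emph{A subsolution.} Let $k=\lambda+C^*(4r)^{\alpha^*}+r$ and consider the
open set $G=B_{4r}\cap\{v>k\}$. Since $k>\lstar$ in $\overline{B_{4r}}$,
\eqref{upper} shows that $\overline G$ is a compact subset of $\{u>0\}$. On it
$\lambda\le|\nabla u|\le L$. As $\nabla u$ is continuous, the equation is
uniformly elliptic near $\overline G$, and difference quotients give
$u\in W^{2,2}$ there. Differentiating in the direction $e$ we obtain
$\dv(A\nabla v+F)=0$ in $G$, where
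\[
A=D_\xi a(x,\nabla u),\qquad
F=(\partial_ep)\log|\nabla u|\;a(x,\nabla u)-fe .
\]
Here $A$ is uniformly elliptic and $|F|\le C$. Put $A=I$ and $F=0$ outside $G$.
Let $\psi$ be given by (L3) in $B_{4r}$, so that $|\psi|\le Mr$ for a constant
$M>0$, and set
\[
V=(v-k-\psi-2Mr)^+ .
\]
In $G$, $V$ is the positive part of a solution of the homogeneous equation.
Moreover, $V$ vanishes outside $B_{4r}\cap\{v\ge k+Mr\}$, a subset of $G$ that is
relatively closed in $B_{4r}$. Hence $\dv(A\nabla V)\ge0$ in all of $B_{4r}$.

\smallskip
(iv) \emph{Decay.} We have $V=0$ on the set in \eqref{density}. So (L2), applied
to $\sup_{B_{4r}}V-V$, gives $\sup_{B_r}V\le(1-c)\sup_{B_{4r}}V$ with $0<c<1$.
Since $|V-(v-\lambda)^+|\le Cr^{\alpha^*}$, the function
$m(r)=\sup_{B_r}(v-\lambda)^+\le L$ satisfies
\[
m(r)\le(1-c)\,m(4r)+Cr^{\alpha^*},\qquad r\le R_1/4 .
\]
Choose $\gamma\in(0,\alpha^*)$ with $(1-c)4^\gamma<1$. Iteration gives
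$m(r)\le C_1r^\gamma$ for $r\le R_1$. The constants do not depend on $e$, and the
result follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flatness and its improvement}

In this section we work in the unit ball, with data close to constants. The
letter $C$ denotes universal constants.

\begin{defi}\label{class}
For $0<\sigma\le1$, let $\cS(\sigma)$ be the class of weak solutions in $B_1$
such that $0\in\Gamma$ and
\[
|\nabla u|\le2\ltwo,\qquad |\nabla p|\le\sigma^2,\qquad |f|\le\sigma^2,\qquad
[\lstar]_{C^{\alpha^*}(B_1)}\le\sigma^2 .
\]
For $u\in\cS(\sigma)$ we write $\lambda=\lstar(0)$ and
\begin{gather*}
w=\frac{u/\lambda-x_N}{\sigma},\qquad
\cL=\Delta+(p(0)-2)\,\partial_{x_Nx_N},\\
E^+=\{u>0\}\cup\Gamma,\qquad E^-=B_1 .
\end{gather*}
\end{defi}

\begin{defi}\label{flat}
Let $y\in\Gamma$, $B_r(y)\subset B_1$ and $|n|=1$. We call $u$
\emph{$\ep$-flat in $B_r(y)$ in direction $n$} if, in that ball,
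\[
\big(\langle x-y,n\rangle-\ep r\big)^+\le\frac{u(x)}{\lstar(y)}
\le\big(\langle x-y,n\rangle+\ep r\big)^+ .
\]
Equivalently, for both choices of sign,
\begin{equation}\label{flat-eq}
\pm\Big(\frac{u(x)}{\lstar(y)}-\langle x-y,n\rangle\Big)\le\ep r
\qquad\text{in }E^\pm\cap B_r(y).
\end{equation}
\end{defi}

We first note that $w$ solves a uniformly elliptic equation, even where
$\nabla u$ vanishes.

\begin{lemm}\label{linear}
If $u\in\cS(\sigma)$, then $\dv(A\nabla w)=g$ in $\{u>0\}$, where $A$ is
symmetric with universal ellipticity constants and $|g|\le C\sigma$.
\end{lemm}

\begin{proof}
Let $\xi_t=(1-t)\lambda e_N+t\nabla u(x)$ and
$A(x)=\int_0^1D_\xi a(x,\xi_t)\,dt$. We claim that
\[
C^{-1}\le\int_0^1|\xi_t|^{p(x)-2}\,dt\le C .
\]
The lower bound holds because $\lambda/2\le|\xi_t|\le2\ltwo$ for
$t\le\lone/(6\ltwo)$. The upper bound is clear if $p(x)\ge2$ or
$|\nabla u(x)-\lambda e_N|\le\lambda/2$. Otherwise, let $t_0$ minimize $|\xi_t|$
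in $[0,1]$. Then $2|\xi_t|\ge|\xi_t-\xi_{t_0}|\ge\frac\lambda2|t-t_0|$, and the
bound follows from $p_{\min}-2>-1$.

Thus $A$ is uniformly elliptic, and
$\lambda\sigma A\nabla w=a(x,\nabla u)-a(x,\lambda e_N)$. The divergence of the
right hand side is $f-\lambda^{p(x)-1}(\log\lambda)\,p_{x_N}$, which is bounded by
$C\sigma^2$.
\end{proof}

In this section the free boundary condition enters only through the following
comparison principle.

\begin{lemm}\label{comparison}
Given $K\ge1$ there is $\sigma_K>0$, depending only on $K$ and universal
constants, with this property. Let $u\in\cS(\sigma)$ with $\sigma\le\sigma_K$, let
$U\subset\subset B_1$ be open, and let $P\in C^2(\overline U)$ satisfy
\[
\|P\|_{C^2(\overline U)}\le K,\qquad \cL P\le-\frac1K\ \text{ in }U,\qquad
P_{x_N}\le-\frac1K\ \text{ on }U\cap\Gamma .
\]
Fix a sign. If $\pm w\le P$ on $E^\pm\cap\partial U$, then $\pm w\le P$ in
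$E^\pm\cap U$.
\end{lemm}

\begin{proof}
Suppose that the maximum $M$ of $\pm w-P$ on the compact set
$E^\pm\cap\overline U$ is positive, and let
$\phi=\lambda\big(x_N\pm\sigma(P+M)\big)$. Then $\pm(u-\phi)\le0$ in
$E^\pm\cap\overline U$, with equality on a nonempty compact set $Z\subset U$.

For small $\sigma$, with errors that depend on $K$, we have
$|\nabla\phi|=\lambda(1\pm\sigma P_{x_N})+O(\sigma^2)$ and
$n:=\nabla\phi/|\nabla\phi|=e_N+O(\sigma)$. Hence, almost everywhere in $U$,
\begin{align*}
\Delta_{p(x)}\phi
&=|\nabla\phi|^{p(x)-2}\Big(\Delta\phi+(p(x)-2)\langle D^2\phi\,n,n\rangle
   +\langle\nabla p,\nabla\phi\rangle\log|\nabla\phi|\Big)\\
&=|\nabla\phi|^{p(x)-2}\big(\pm\lambda\sigma\cL P+O(\sigma^2)\big).
\end{align*}
As $|f|\le\sigma^2$ and $|\lstar-\lambda|\le\sigma^2$, a small $\sigma_K$ ensures
that $\nabla\phi\ne0$ and
\begin{equation}\label{strict}
\pm(\Delta_{p(x)}\phi-f)<0\ \text{ a.e. in }U,\qquad
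\pm(|\nabla\phi|-\lstar)<0\ \text{ on }U\cap\Gamma .
\end{equation}

Assume that $u(z)=0$ for some $z\in Z$. With the upper sign, $z\in\Gamma$ and
$u\le\phi^+$ in $U$. Since $\phi$ is $C^2$, there is a ball
$B\subset U\cap\{\phi<0\}$ with $z\in\partial B$. Then $u=0$ in $B$ and
$u(x)\le(|\nabla\phi(z)|+o(1))\dist(x,B)$ as $x\to z$. So \eqref{lower} gives
$|\nabla\phi(z)|\ge\lstar(z)$. With the lower sign, $\phi\le u$ in $U$, and
$z\in\Gamma$ because $\nabla\phi(z)\ne0$. By \eqref{upper},
$\phi(x)\le u(x)\le(\lstar(z)+o(1))|x-z|$, so $|\nabla\phi(z)|\le\lstar(z)$. Both
conclusions contradict \eqref{strict}.

Therefore $Z\subset U\cap\{u>0\}$. For small $t>0$ the function
$\eta=(t\pm(u-\phi))^+$, restricted to $U\cap\{u>0\}$, has compact support in that
set and is positive on $Z$. The monotonicity of $a$ and \eqref{strict} give
\[
0\le\pm\int\langle a(x,\nabla u)-a(x,\nabla\phi),\nabla\eta\rangle
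=\pm\int(\Delta_{p(x)}\phi-f)\,\eta<0,
\]
which is absurd.
\end{proof}

As a first application, we pass from flatness on the zero side to flatness in the
sense of Definition \ref{flat}.

\begin{prop}\label{two-sided}
There are universal $\sigma_0,C_0>0$ such that, if $u\in\cS(\sigma)$ with
$\sigma\le\sigma_0$ and
\[
u=0\ \text{ in }B_1\cap\{x_N\le-\sigma\},\qquad
|\nabla u|\le\lambda(1+\sigma)\ \text{ in }B_1,
\]
then $u$ is $C_0\sigma$-flat in $B_{1/2}$ in direction $e_N$.
\end{prop}

\begin{proof}
Integrating upwards from $\{x_N=-\sigma\}$ we get
$u/\lambda\le(1+\sigma)(x_N+\sigma)\le x_N+2\sigma$ in $E^+\cap B_{3/4}$. That is,
\begin{equation}\label{w-above}
w\le2\qquad\text{in }E^+\cap B_{3/4}.
\end{equation}
It remains to prove that $w\ge-C$ in $B_{1/2}$.

Fix a universal $d\in(0,1/8]$ with $p_{\min}-1\ge16Nd^2$, and let
\[
U=\big\{|x'|<\tfrac12,\ |x_N|<d\big\},\qquad
P=16|x'|^2-\frac{x_N^2}{d^2}-x_N-\frac12 .
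\]
Then $\cL P\le-32$. If $\sigma$ is small, $P_{x_N}\le2\sigma/d^2-1\le-1/2$ on
$\Gamma$, and the bottom of the cylinder $U$ does not meet $E^+$. On its side,
$P\ge2\ge w$ at the points of $E^+$. However, $w(0)=0>P(0)$. By Lemma
\ref{comparison}, there must be a point $y$ on the top of $U$ with
$w(y)>P(y)\ge-2$.

This point belongs to $Q=\{|x'|\le\frac12,\ d\le x_N\le\frac12\}$. Suppose that
$z\in Q$ and $w(z)\ge-M$, where $0<M\le d/(2\sigma)$. Then $u(z)\ge\lambda d/2$,
so $u>0$ in $B_{d/4}(z)\subset B_{3/4}$ by the gradient bound. By
\eqref{w-above} and Lemma \ref{linear}, the Harnack inequality in (L1) applies to
$2-w$ and gives $w\ge-C(M+1)$ in $B_{d/16}(z)$. Starting from $y$, a universal
number of these steps reaches any point of the convex set $Q$. Hence $w\ge-C$ in
$Q$, if $\sigma_0$ is small.

Finally, the gradient bound implies $w_{x_N}\le1$. Thus
$w(x)\ge w(x',\frac12)-1\ge-C$ for every $x\in B_{1/2}$.
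\end{proof}

The second application is the main step of the proof.

\begin{prop}\label{improve}
There are universal $\theta\in(0,1)$, $\sigma_1>0$ and $C$ such that the
following holds. If $u\in\cS(\sigma)$, $\sigma\le\sigma_1$, and $u$ is
$\sigma$-flat in $B_1$ in direction $n$, then $u$ is $\theta^{1/2}\sigma$-flat in
$B_\theta$ in a direction $\bar n$ with $|\bar n-n|\le C\sigma$.
\end{prop}

\begin{proof}
We may take $n=e_N$. Then $\pm w\le1$ in $E^\pm$, $u>0$ where $x_N>\sigma$, and
$u=0$ where $x_N\le-\sigma$. Consider the ellipsoid
\[
U=\Big\{|x'|^2+\frac{x_N^2}{p(0)-1}<\frac1{4p_{\max}}\Big\}.
\]
It satisfies $B_{2r_*}\subset U\subset B_{1/2}$ for a universal $r_*>0$. A
dilation of the variable $x_N$ turns $U$ into a ball and $\cL$ into the
Laplacian. Let $\theta\le r_*$, to be chosen, put $\delta=\theta^2$, and assume
$\sigma\le\delta/2$. Below, $C_\delta$ may depend on $\delta$, while $C$ does not.

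\smallskip
(i) \emph{Two harmonic functions.} In $B_1\cap\{x_N>\delta/2\}$ we have $u>0$ and
$|w|\le1$. By Lemma \ref{linear} and (L1),
$[w]_{C^\mu(B_{\delta/8}(x))}\le C_\delta$ for every $x$ in
$H=\overline{B_{1/2}}\cap\{x_N\ge\delta\}$. Mollifying $w$ at a scale that depends
only on $\delta$ and universal constants, we obtain $\widetilde w$ with
\[
|\widetilde w|\le1\ \text{ and }\ |\widetilde w-w|\le\delta\ \text{ in }H,\qquad
\|\widetilde w\|_{C^3(H)}\le C_\delta .
\]
Fix a smooth even function $\zeta=\zeta(x_N)$ with $0\le\zeta\le1$, $\zeta=0$ for
$|x_N|\le\delta$ and $\zeta=1$ for $|x_N|\ge2\delta$. Define $h$ and $\omega$ by
\[
\begin{cases}
\cL h=0&\text{in }U,\\
h=\zeta\,\widetilde w(x',|x_N|)&\text{on }\partial U,
\end{cases}
\qquad
\begin{cases}
\cL\omega=0&\text{in }U,\\
\omega=1-\zeta&\text{on }\partial U.
\end{cases}
\]
Both functions are even in $x_N$, and their $C^2(\overline U)$ norms are at most
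$C_\delta$. Also $|h|\le1$ and $0\le\omega\le1$. The datum of $\omega$ is
supported in a band of area at most $C\delta$. Hence the Poisson formula gives
\begin{equation}\label{poisson}
\omega\le C\delta,\qquad |\nabla h|+|D^2h|\le C\qquad\text{in }B_{r_*}.
\end{equation}

\smallskip
(ii) \emph{Comparison.} For either sign, let
\[
P=\pm h+\omega+\delta\,(2-x_N-x_N^2).
\]
The last term lies between $\delta$ and $3\delta$ in $\overline U$, and
$\cL P=-2\delta(p(0)-1)$. By evenness, $P_{x_N}=-\delta$ on $\{x_N=0\}$. As
$|x_N|\le\sigma$ on $\Gamma$, we get
$P_{x_N}\le-\delta+C_\delta\sigma\le-\delta/2$ on $U\cap\Gamma$ when $\sigma$ is
small in terms of $\delta$.

Let $x\in E^\pm\cap\partial U$. If $x_N>-\delta$, then at $x$
\[
\pm w=\pm\zeta w\pm(1-\zeta)w\le(\pm h+\delta)+\omega\le P .
\]
If $x_N\le-\delta$, then $x\notin E^+$, and $-w=x_N/\sigma\le-2\le P$ at $x$. So
Lemma \ref{comparison} applies, with $K$ depending on $\delta$. For $\sigma$ small
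in terms of $\delta$, it gives, together with \eqref{poisson},
\begin{equation}\label{approx}
\pm(w-h)\le\omega+3\delta\le C\theta^2\qquad\text{in }E^\pm\cap B_{r_*}.
\end{equation}

\smallskip
(iii) \emph{The new direction.} Since $0\in E^+\cap E^-$ and $w(0)=0$,
\eqref{approx} implies $|h(0)|\le C\theta^2$. Let $b=\nabla h(0)$, so that
$|b|\le C$ and $b_N=0$. By \eqref{poisson}, \eqref{approx} and Taylor's formula,
\[
\pm\Big(\frac u\lambda-\langle x,e_N+\sigma b\rangle\Big)
=\pm\sigma\big(w-\langle x,b\rangle\big)\le C\theta^2\sigma
\qquad\text{in }E^\pm\cap B_\theta .
\]
As $b\perp e_N$, the unit vector $\bar n=(e_N+\sigma b)/|e_N+\sigma b|$ differs
from $e_N+\sigma b$ by at most $C\sigma^2\le C\theta\sigma$. Therefore
$|\bar n-e_N|\le C\sigma$, and
$\pm(u/\lambda-\langle x,\bar n\rangle)\le C\theta^2\sigma$ in
$E^\pm\cap B_\theta$. We fix $\theta$ so that $C\theta^2\le\theta^{3/2}$. This
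determines $\delta$, and then $\sigma_1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regularity of the free boundary}

We can now prove the main result.

\begin{theo}\label{main}
Let $\alpha=\alpha^*/2$. There are universal constants $\bar\sigma_0\in(0,1/2)$
and $C$ with the following property. Let $u$ be a weak solution of \ref{fbp} in
$\Omega$, $x_0\in\Gamma$, $R\le1$ and $B_{4R}(x_0)\subset\Omega$. Then there are
$\beta,\bar C>0$, depending only on universal constants and on \eqref{data}, such
that if $0<\sigma\le\bar\sigma_0$, $\bar C\rho^\beta\le\sigma^2$, $|\nu|=1$ and
\begin{equation}\label{one-sided}
u=0\qquad\text{in }B_\rho(x_0)\cap\{\langle x-x_0,\nu\rangle\ge\sigma\rho\},
\end{equation}
then $\Gamma\cap B_{\rho/4}(x_0)$ is a $C^{1,\alpha}$ graph in direction $\nu$,
and its exterior unit normal satisfies
\begin{equation}\label{normal}
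|\nu(y)-\nu(z)|\le C\sigma\Big|\frac{y-z}{\rho}\Big|^\alpha,
\qquad y,z\in\Gamma\cap B_{\rho/4}(x_0).
\end{equation}
\end{theo}

\begin{proof}
(i) \emph{Normalization.} Let $R_1$, $\gamma$, $C_1$ be as in Proposition
\ref{gradient}, and let $\beta=\gamma$. Take $\bar C$ so large that
$\bar C\rho^\beta\le\sigma^2\le1$ implies $\rho\le R_1$,
$C_1\rho^\gamma\le\lone\sigma$ and
\[
\rho\|\nabla p\|_{L^\infty(B_{3R}(x_0))}+\rho\|f\|_{L^\infty(B_{3R}(x_0))}
+C^*\rho^{\alpha^*}\le\sigma^2 .
\]
Rotate so that $\nu=-e_N$, and replace $u$ by $u(x_0+\rho x)/\rho$. This is a weak
solution in $B_1$ with data $\rho f(x_0+\rho x)$, $p(x_0+\rho x)$ and
$\lstar(x_0+\rho x)$. It belongs to $\cS(\sigma)$ and satisfies the hypotheses of
Proposition \ref{two-sided}. Hence
\begin{equation}\label{start}
u\text{ is $C_0\sigma$-flat in $B_{1/2}$ in direction }e_N .
\end{equation}
From here on all constants are universal, and $\bar\sigma_0$ is decreased when
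needed.

\smallskip
(ii) \emph{Iteration.} Let $y\in\Gamma\cap B_{3/8}$. We have $|y_N|\le C_0\sigma$
and $|\lstar(y)-\lstar(0)|\le\sigma^2$. So, by \eqref{start}, $u$ is $\ep$-flat in
$B_{1/8}(y)$ in direction $n_0=e_N$, with $\ep=C\sigma\ge\sigma$. Put
$r_m=\theta^m/8$ and $\ep_m=\theta^{m\alpha}\ep$. Since
$r_m\sigma^2\le r_m^{\alpha^*}\sigma^2\le\ep_m^2$, the function $u(y+r_mx)/r_m$
belongs to $\cS(\ep_m)$. Also $\theta^{1/2}\le\theta^\alpha$. By Proposition
\ref{improve} and induction, $u$ is $\ep_m$-flat in $B_{r_m}(y)$ in a direction
$n_m$, and $|n_{m+1}-n_m|\le C\ep_m$. Thus $n_m$ converges to a unit vector
$n(y)$, with $|n(y)-n_m|\le C\ep_m$. In particular,
\begin{equation}\label{tilt}
|n(y)-e_N|\le C\sigma .
\end{equation}
It follows that, for $x\in B_{1/2}$,
\begin{equation}\label{cusp}
\begin{aligned}
\langle x-y,n(y)\rangle&\le C\sigma|x-y|^{1+\alpha}&&\text{if }u(x)=0,\\
\langle x-y,n(y)\rangle&\ge-C\sigma|x-y|^{1+\alpha}&&\text{if }x\in E^+ .
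\end{aligned}
\end{equation}
Indeed, when $r_{m+1}\le|x-y|<r_m$ we use \eqref{flat-eq} in $B_{r_m}(y)$, and
when $|x-y|\ge1/8$ we use \eqref{start} and \eqref{tilt}.

\smallskip
(iii) \emph{The graph.} For $y,z\in\Gamma\cap B_{3/8}$, \eqref{cusp} gives
\begin{equation}\label{tangent}
|\langle z-y,n(y)\rangle|\le C\sigma|z-y|^{1+\alpha},
\end{equation}
and so $|z_N-y_N|\le\frac12|z-y|$ by \eqref{tilt}. Each segment
$\{x'\}\times[-\frac14,\frac14]$ with $|x'|<\frac14$ lies in $B_{3/8}$. By
\eqref{start}, $u$ is zero at its lower end and positive at its upper end. Hence
the segment meets $\Gamma$ exactly once, and these points form a Lipschitz graph.
By \eqref{tangent}, the graph is differentiable at each of its points $y$, with
exterior normal $\nu(y)=-n(y)$.

\smallskip
(iv) \emph{The normal.} Let $y,z\in\Gamma\cap B_{3/8}$, $r=|y-z|$ and
$s=|n(y)-n(z)|$. We show that $s\le C\sigma r^\alpha$. By \eqref{tilt} we may
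assume $r<1/8$ and $s>0$. The point $x=y+r\,(n(y)-n(z))/s$ lies in $B_{1/2}$, and
$|x-z|\le2r$. Using \eqref{tangent} with $y$ and $z$ exchanged, we find
\[
\langle x-y,n(y)\rangle=\frac{rs}2,\qquad
\langle x-z,n(z)\rangle\le-\frac{rs}2+C\sigma r^{1+\alpha}.
\]
Apply \eqref{cusp} at $y$ if $u(x)=0$, and at $z$ if $u(x)>0$. In both cases
$s\le C\sigma r^\alpha$. So the graph is $C^{1,\alpha}$, and scaling back gives
\eqref{normal}.
\end{proof}

\begin{rema}
In the notation of \cite{LW}, condition \eqref{one-sided} reads
$u\in F(\sigma,1;\infty)$ in $B_\rho(x_0)$ in direction $\nu$. Theorems 4.1 and 4.2
of that paper assume $\bar C\rho^\beta\le\bar\sigma_0\sigma^2$, which implies our
condition on $\rho$. They also assume, respectively, positive density of $\{u=0\}$
at $x_0$ and flatness at $x_0$ at all scales. Their constants may depend on all the
quantities in \eqref{data}. Theorem 4.3 of \cite{LW} has neither of these two
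assumptions. There $\alpha$, $\bar\sigma_0$ and $C$ are independent of $u$, while
the smallness of $\rho$ depends on $u$. All three are therefore contained in
Theorem \ref{main}. For the last one Proposition \ref{gradient} can be skipped,
since \eqref{upper} already gives the gradient bound needed in step (i) when
$\rho$ is small.
\end{rema}

As in \cite{LW}, nondegeneracy makes the theorem applicable on the reduced free
boundary.

\begin{theo}\label{reduced}
Let $u$ be a weak solution of \ref{fbp} in $\Omega$ and
$x_0\in\partial_{\rm red}\{u>0\}$. Then $\Gamma$ is a $C^{1,\alpha^*/2}$
hypersurface near $x_0$.
\end{theo}

\begin{proof}
Take $x_0=0$, $\nu=\nu(0)$ and $\sigma=\bar\sigma_0$. It suffices to check
\eqref{one-sided} for all small $\rho$. If it fails, the convex set
$B_\rho\cap\{\langle x,\nu\rangle\ge\sigma\rho\}$ either lies in $\{u>0\}$ or
contains a point $y\in\Gamma$. In the second case, for small $\rho$,
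$\sup_{B_{\sigma\rho/2}(y)}u\ge c_{\min}\sigma\rho/2$. As $u$ is Lipschitz near
$0$, it is then positive in a ball of radius $c\rho$ contained in
$B_{\sigma\rho}(y)$. In both cases
\[
\big|B_{2\rho}\cap\{u>0\}\cap\{\langle x,\nu\rangle>0\}\big|\ge c\rho^N,
\]
with $c>0$ independent of $\rho$. For small $\rho$ this contradicts the definition
of $\nu(0)$.
\end{proof}

\begin{rema}
The further conclusions of \cite[Theorem 4.4 and Corollary 4.1]{LW} concern the
smoothness of $u$ up to $\Gamma$ and, for smoother data, the higher regularity of
$\Gamma$. They are deduced there from the $C^{1,\alpha}$ regularity of $\Gamma$ by
means of \cite{Fan} and \cite{KN}, and that deduction is unchanged.
\end{rema}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
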